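# Existence, uniqueness and sharp bounds for dissipative BSDEs in general spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve backward stochastic differential equations in an arbitrary filtration, with the driver integrated against an arbitrary predictable increasing process $\mu$. A single one-sided inequality replaces the Lipschitz and small-jump conditions of earlier work. For drivers with stochastic Lipschitz coefficients $a$ in the state and $b$ in the martingale, the only restriction on the jumps is $a\Delta\mu<1$. Solutions are obtained at the critical weight, with an a priori bound whose constants equal one. For Lipschitz drivers, our inequality is also necessary for the solution map to be a contraction. Examples show that the weight, the uniqueness class and the integrability required of the data are optimal.

## 1. Introduction

A backward stochastic differential equation (BSDE) asks for an adapted process $Y$ and a martingale $N$ such that
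$$dY_t=-F(\omega,t,Y_{t-},N)\,d\mu_t+dN_t,\qquad Y_T=Q.$$
In the classical case [15], $\mu_t=t$, $N=\int Z\,dW$ for a Brownian motion $W$, and $F$ is a Lipschitz function of $(Y,Z)$. Allowing $\mu$ to jump brings discrete time into the same theory. The equation is then implicit at each jump, so some condition must relate $\Delta\mu$ to $F$. We write $a$ and $b$ for the Lipschitz coefficients of $F$ in the state and in the martingale.

Cohen and Elliott [5, Theorem 6.1] prove existence and uniqueness under the condition $a\Delta\mu<1$. They assume that $L^2(\mathcal F_T)$ is separable, that $\mu$ is deterministic and charges every interval, and that $a,b$ are deterministic and bounded. In their Remark 6.3 they raise the case of random coefficients and predictable $\mu$.

For continuous $\mu$, this case goes back to El Karoui and Huang [7]. With jumps, it has been reached under further restrictions. Bandini [1] treats the compensator of a random measure, with constant coefficients and $2a^2(\Delta\mu)^2\le1-\varepsilon$. Papapantoleon, Possamaï and Saplaouras [14] allow random coefficients when $\max(a,b^2)\Delta\mu$ is uniformly small. Possamaï and Rodrigues [17] relax this to a uniform bound below one, with weights whose exponent is a sufficiently large multiple of $\int\max(a,b^2)\,d\mu$. These last two results restrict $b$, which [5] does not, so they do not contain the theorem of [5].

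The weight matters even in a Brownian filtration. There Zhang, Li, Hu and Fan [18], extending [2], solve monotone systems in $L^p$ with the weight
$$\exp\int\Big(a+\frac{c\,b^2}{2\min(1,p-1)}\Big)dt,\qquad c>1.\tag{1.1}$$
For the critical value $c=1$ they examine the scalar linear equation, and show that the usual maximal estimate can fail.

Here we assume only that $F$ is continuous and pathwise integrable in the state, and that its increments satisfy
$$2\,\delta y\cdot\delta F-\Delta\mu\,|\delta F|^2\le\alpha|\delta y|^2+\frac{d\langle\delta N\rangle}{d\mu},\qquad\alpha\Delta\mu<1,\tag{1.2}$$
for a predictable process $\alpha$. Let $\gamma=\mathfrak E(-\int\alpha\,d\mu)^{-1/2}$, where $\mathfrak E$ is the Doléans-Dade exponential. Our main result, Theorem 6.1, gives a unique solution with $\gamma^2|Y|^2$ of class (D) whenever the right-hand side of the following bound is finite:
$$\sup_\tau\|\gamma_\tau Y_\tau\|_2\le\|\gamma_TQ\|_2+\int_0^\infty\mathbb P\Big(\int_0^T\gamma|F(0,0)|\,d\mu>x\Big)^{1/2}dx.$$
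If the last term of (1.2) has a coefficient below one, square-integrable data suffice and the usual estimates hold.

Condition (1.2) follows from $a\Delta\mu<1$, whatever $b$ is, and it also admits drivers which are Lipschitz in neither variable. In the Brownian case we reach $c=1$ in (1.1) for every $p>1$ (Theorem 7.1). Section 8 shows that the hypotheses are sharp. It also answers in the negative a question of Zhang, Zhu and Fan [19] on systems.

Several of the tools are borrowed. Condition (1.2) is a backward counterpart of the monotonicity condition of Gyöngy and Krylov [8] for forward equations. Monotone operator methods were applied to BSDEs in general filtrations, with a continuous integrator, by Hassani and Ouknine [9]. As in [9, 12], we let the driver depend on the martingale itself. Stochastic exponential weights appear in [1, 5, 17], Yosida approximations for BSDEs appear in [10, 16], and we identify the limit by Minty's argument [13].

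Three observations let these tools work without further hypotheses. Under (1.2), regularising in the state makes the driver Lipschitz in the martingale as well. The same condition forces quadratic growth in the martingale with an arbitrarily small constant, which gives weak compactness in $L^1$. Finally, a submartingale built from the law of the data gives the critical bound.

## 2. Martingale densities

Fix a probability space with a filtration $\{\mathcal F_t\}_{t\in[0,T]}$ satisfying the usual conditions, and a dimension $K\in\mathbb N$. We allow $T=\infty$, the time set always being the closed interval. A *localising sequence* is an increasing sequence of stopping times $\tau_m\le T$ with $\mathbb P(\tau_m=T)\to1$. We use the standard stochastic calculus of [11, Chapter I]. In particular, a predictable finite variation process with a constant initial value is locally bounded.

Let $\mu$ be a real-valued, predictable, nondecreasing càdlàg process with $\mu_0=0$. Throughout,
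$$h:=\Delta\mu,\qquad\int_s^t:=\int_{]s,t]}.$$
On the predictable $\sigma$-algebra, $\mu$ induces the $\sigma$-finite measure $\mathfrak m(B)=E\int_0^TI_B\,d\mu$. The term "a.e." refers to $\mathfrak m$.

Let $\mathcal M$ be the space of $\mathbb R^K$-valued locally square-integrable martingales null at zero, and let $\mathcal H^2$ be the subspace of square-integrable ones. We write $[N]$ and $\langle N\rangle$ for the traces of the quadratic variation matrices.

**Definition 2.1.** For $N\in\mathcal M$, the predictable process $\|N\|_\mu^2$ is the density of the $\mathfrak m$-absolutely continuous part of the measure induced by $\langle N\rangle$.

Thus $\langle N\rangle-\int\|N\|_\mu^2\,d\mu$ is nondecreasing and is carried by a predictable $\mathfrak m$-null set.

**Remark 2.1.** If $N=\sum_i\int Z^i\,dM^i$ is the representation used in [5], then $\|N\|_\mu$ is the seminorm $\|Z\|_{M_t}$ of that paper. The norms placed on integrands in [1, 14, 17] are likewise densities of predictable quadratic variations. Working with $N$ itself removes any need for separability or a representation theorem.

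**Definition 2.2.** For $p>1$, $\mathcal D^p$ is the space of càdlàg adapted processes $Y$ for which $\{|Y_\tau|^p:\tau\text{ a stopping time}\}$ is uniformly integrable. For a process $Y$ and a random variable $\zeta$, put
$$\|Y\|_{\mathcal D^p}=\sup_\tau\|Y_\tau\|_p,\qquad Y^*=\sup_t|Y_t|,\qquad\|\zeta\|_{p,1}=\int_0^\infty\mathbb P(|\zeta|>x)^{1/p}dx.$$
We write $S^2$ for the càdlàg adapted processes with $Y^*\in L^2$.

The quantity $\|\zeta\|_{p,1}$ is the norm of the Lorentz space $L^{p,1}$. It dominates $\|\zeta\|_p$, and is finite if $\zeta\in L^q$ for some $q>p$.

## 3. BSDEs in general spaces: Dissipative drivers

**Definition 3.1.** A *driver* assigns to each $N\in\mathcal M$ a predictable $\mathbb R^K$-valued function $(\omega,t,y)\mapsto F(\omega,t,y,N)$, continuous in $y\in\mathbb R^K$. We suppress $(\omega,t)$. The driver is *pathwise integrable* if $\int_0^T|F(y,0)|\,d\mu<\infty$ a.s. for each fixed $y$.

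Given an $\mathcal F_T$-measurable $Q$, a *solution* is a pair $(Y,N)$, with $Y$ càdlàg and adapted and $N\in\mathcal M$, such that $\int_0^T|F(Y_-,N)|\,d\mu<\infty$ a.s. and
$$Y_t=Q+\int_t^TF(Y_-,N)\,d\mu-(N_T-N_t),\qquad0\le t\le T.\tag{3.1}$$

**Definition 3.2.** A *rate* is a real predictable process $\alpha$ with $\int_0^T|\alpha|\,d\mu<\infty$ a.s. and $\alpha h<1$. Its *weight* is
$$\gamma_t=\mathfrak E\Big(-\int\alpha\,d\mu\Big)_t^{-1/2}=\exp\Big(\frac12\int_0^t\alpha\,d\mu^c\Big)\prod_{s\le t}(1-\alpha_sh_s)^{-1/2},$$
where $\mu^c$ is the continuous part of $\mu$.

For $\theta\in\,]0,1]$, a driver is *$\theta$-dissipative with rate $\alpha$* if, for each $N,N'\in\mathcal M$, we have a.e., for all $y,y'$,
$$2\,\delta y\cdot\delta F-h|\delta F|^2\le\alpha|\delta y|^2+\theta\|\delta N\|_\mu^2.\tag{3.2}$$
Here $\delta y=y-y'$, $\delta N=N-N'$ and $\delta F=F(y,N)-F(y',N')$.

Both $\gamma$ and $1/\gamma$ are predictable, positive and of finite variation. Where $h>0$, condition (3.2) is equivalent to
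$$(1-\alpha h)|\delta y|^2\le|\delta y-h\,\delta F|^2+\theta h\|\delta N\|_\mu^2.\tag{3.3}$$
This is a quantitative form of the requirement, found in discrete time in [4], that $y\mapsto y-hF(y,N)$ be a bijection.

**Lemma 3.1.** *Let $a$ and $b\ge0$ be predictable, with $\int_0^T(|a|+b^2)\,d\mu<\infty$ a.s. and $ah<1$. Suppose that*
$$\delta y\cdot\delta F\le a|\delta y|^2+b\,|\delta y|\,\|\delta N\|_\mu.\tag{3.4}$$
*Then, for every $\theta\in\,]0,1]$, $F$ is $\theta$-dissipative with a rate whose weight is*
$$\gamma=\mathfrak E\Big(\theta^{-1}\int b^2d\mu\Big)^{1/2}\,\mathfrak E\Big(-\int a\,d\mu\Big)^{-1}.\tag{3.5}$$

*Proof.* Put $\alpha=(2a-a^2h+b^2/\theta)/(1+hb^2/\theta)$. Then
$$1-\alpha h=\frac{(1-ah)^2}{1+hb^2/\theta}>0.$$
As $\sum(ah)^2<\infty$, $\alpha$ is a rate, and its weight is (3.5). Where $h=0$, (3.2) follows from Young's inequality. Where $h>0$, (3.4) and the Cauchy–Schwarz inequality give
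$$(1-ah)|\delta y|\le|\delta y-h\delta F|+hb\|\delta N\|_\mu\le(1+hb^2/\theta)^{1/2}\big(|\delta y-h\delta F|^2+\theta h\|\delta N\|_\mu^2\big)^{1/2}.$$
This is (3.3). ∎

**Remark 3.1.** The converse fails. Take $\mu_t=t$ on a finite interval, $N=\int Z\,dW$ and $F=-y^3+y\sin Z$. Then $2\partial_yF+2(\partial_ZF)^2\le2$. Integrating along segments shows that $F$ is $\frac12$-dissipative with rate $2$, although it is not uniformly Lipschitz in $Z$. Similarly, if $\mu$ increases only by unit jumps, then $F=3y$ satisfies (3.3) with $\alpha=-3$.

## 4. Inequalities for semimartingales

### 4.1. An energy identity

Call $(Y,f,N)$ a *triple* if $f$ is predictable, $\int_0^T|f|\,d\mu<\infty$ a.s., $N\in\mathcal M$ and $Y=Y_0-\int f\,d\mu+N$. For a triple we put
$$X:=Y_--hf=Y-\Delta N.$$
This is the predictable projection of $Y$. Itô's formula gives
$$d|Y|^2=(h|f|^2-2Y_-\cdot f)\,d\mu+2X\cdot dN+d[N].\tag{4.1}$$
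We shall also use the rule $d(GV)=G\,dV+V_-\,dG$, valid for a semimartingale $V$ and a predictable finite variation process $G$.

**Lemma 4.1.** *If $(Y,f,N)$ is a triple with $Y\in\mathcal D^2$, and $\tau$ is a stopping time with $E\int_0^\tau|Y_-||f|\,d\mu<\infty$, then*
$$E|Y_0|^2+E\langle N\rangle_\tau+E\int_0^\tau(h|f|^2-2Y_-\cdot f)\,d\mu=E|Y_\tau|^2.$$

*Proof.* Stop (4.1) along a sequence localising $\int X\cdot dN$ and $[N]-\langle N\rangle$, and take expectations. Pass to the limit by monotone convergence, dominated convergence and uniform integrability. ∎

### 4.2. A priori bounds

**Definition 4.1.** Let $A=\int\phi\,d\mu$ be finite, with $\phi\ge0$ predictable. A triple is *$\theta$-controlled by $A$* if $f=g+k$, with $g,k$ predictable, $|g|\le\phi$, and
$$2Y_-\cdot k-h|k|^2\le\theta\|N\|_\mu^2\quad\text{a.e.}\tag{4.2}$$

**Lemma 4.2 (Critical bound).** *Let $1<p\le2$. Let $(Y,f,N)$ be $(p-1)$-controlled by $A$, with $Y\in\mathcal D^p$ and $\|A_T\|_{p,1}<\infty$. If $p<2$, assume that $N$ is continuous. Then*
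$$\|Y\|_{\mathcal D^p}\le\|Y_T\|_p+\|A_T\|_{p,1}.\tag{4.3}$$
*Moreover, there are a constant $C$ and a function $v\ge0$, depending only on $p$ and the law of $A_T$, such that $Ev(A_T)<\infty$ and*
$$|Y_t|^p\le C\,E\big[|Y_T|^p+v(A_T)\mid\mathcal F_t\big].\tag{4.4}$$
*If $A=0$, then $|Y|^p$ is a submartingale.*

*Proof.* For $\eta>0$, let $R=(|Y|^2+\eta)^{1/2}$ and $s=(\eta+|X|^2+\Delta\langle N\rangle)^{1/2}$. We claim that $R^p$ is the sum of a local martingale and a predictable finite variation process $\Pi$ satisfying
$$d\Pi^c\ge-pR_-^{p-1}dA^c,\qquad R_-^p+\Delta\Pi=s^p,\qquad R_-\le s+\Delta A.\tag{4.5}$$
For $p=2$, the first two statements follow from (4.1) and (4.2). For $p<2$, $N$ is continuous, so $R=s$ and $\Delta\Pi=\Delta(R^p)$. Also $d\langle\int Y_-\cdot dN\rangle\le R_-^2\,d\langle N\rangle$, so Itô's formula gives
$$d\Pi^c\ge\tfrac p2R_-^{p-2}\big(-2Y_-\cdot f\,d\mu^c+(p-1)\,d\langle N\rangle\big)\ge-pR_-^{p-1}dA^c.$$
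For the third statement, multiply (4.2) by $h$ to obtain
$$|Y_-|^2\le|Y_--hk|^2+\Delta\langle N\rangle=|X+hg|^2+\Delta\langle N\rangle,$$
and use the triangle inequality. This proves (4.5). If $A=0$, then $\Pi$ is nondecreasing, and the last assertion of the lemma follows on letting $\eta\to0$.

Now fix $c,\delta>0$. Choose a positive continuous function $w$ with
$$w(x)\ge\mathbb P(A_T>x)^{1/p},\qquad I:=\int_0^\infty w\le\|A_T\|_{p,1}+2\delta.$$
For instance, average $\mathbb P(A_T>\cdot)^{1/p}$ over $[x-\delta,x]$ and add $\delta e^{-x}$. Define
$$u(x)=c+\int_x^\infty w,\qquad v(x)=\int_0^xw^{1-p},\qquad V=u(A)^{1-p}R^p+v(A).$$
Then $Ev(A_T)=\int_0^\infty\mathbb P(A_T>x)\,w(x)^{1-p}dx\le I$, so $V$ is of class (D).

The predictable finite variation part of $V$ has differential
$$u(A)^{1-p}d\Pi+R_-^p\,d\big(u(A)^{1-p}\big)+dv(A).$$
With $r=R_-/u(A)$, its continuous part is at least
$$\big(-pr^{p-1}+(p-1)w(A)r^p+w(A)^{1-p}\big)\,dA^c,$$
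which is nonnegative by Young's inequality. Its jumps are
$$u(A)^{1-p}s^p+\Delta v(A)-u(A_-)^{1-p}R_-^p.$$
These are nonnegative too, because Hölder's inequality gives
$$R_-^p\le(s+\Delta A)^p\le\Big(u(A)+\int_{A_-}^Aw\Big)^{p-1}\Big(u(A)^{1-p}s^p+\int_{A_-}^Aw^{1-p}\Big),$$
and the first bracket equals $u(A_-)$.

Hence $V$ is a submartingale. As $c\le u\le c+I$, letting $\eta\to0$ gives, for each stopping time $\tau$,
$$|Y_\tau|^p\le(c+I)^{p-1}E\big[c^{1-p}|Y_T|^p+v(A_T)\mid\mathcal F_\tau\big].$$
Taking $c=\delta=1$ gives (4.4). Taking $c=\|Y_T\|_p+\delta$ gives $\|Y_\tau\|_p\le c+I$, and (4.3) follows as $\delta\to0$. ∎

**Lemma 4.3 (Subcritical bound).** *Let $\theta<1$. Let $(Y,f,N)$ be $\theta$-controlled by $A$, with $Y\in\mathcal D^2$ and $A_T\in L^2$. Then*
$$E\big[(Y^*)^2+\langle N\rangle_T\big]\le C_\theta E\big[|Y_T|^2+A_T^2\big],\qquad|Y_t|^2\le C_\theta E\big[|Y_T|^2+A_T^2\mid\mathcal F_t\big].$$

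*Proof.* As $Y\in\mathcal D^2$, localisation reduces the first bound to the case $Y\in S^2$, $N\in\mathcal H^2$. We have
$$h|f|^2-2Y_-\cdot f=(h|k|^2-2Y_-\cdot k)-2X\cdot g-h|g|^2.$$
So (4.1) and (4.2) give
$$|Y_t|^2+[N]_T-[N]_t\le|Y_T|^2+\theta\langle N\rangle_T+2X^*A_T+A_T^2-2\int_t^TX\cdot dN.$$
Put $\mathsf y=\|Y^*\|_2$, $\mathsf m^2=E\langle N\rangle_T$ and $\mathsf d^2=E[|Y_T|^2+A_T^2]$. Since $X=Y-\Delta N$, we have $\|X^*\|_2\le\mathsf y+\mathsf m$. Take expectations at $t=0$. Separately, take the supremum in $t$ and apply the Burkholder–Davis–Gundy inequality. This gives
$$(1-\theta)\mathsf m^2\le\mathsf d^2+2(\mathsf y+\mathsf m)\mathsf d,\qquad\mathsf y^2\le\mathsf d^2+\mathsf m^2+2(\mathsf y+\mathsf m)\mathsf d+C(\mathsf y+\mathsf m)\mathsf m.$$
The second inequality yields $\mathsf y\le C'(\mathsf m+\mathsf d)$, and the first then yields $\mathsf m\le C_\theta\mathsf d$. For the conditional bound, apply the first bound on $[t,T]$ to $I_BY$, for each $B\in\mathcal F_t$. ∎

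## 5. Existence of BSDE solutions: The normalised case

We begin with drivers of rate zero and a bounded integrator. Section 6 reduces the general equation to this case.

**Theorem 5.1.** *Suppose that $\mu_T\le1$, that $F$ is $\theta$-dissipative with rate $0$, and that $g:=F(0,0)$ is locally bounded. Suppose there is a positive predictable process $\lambda$, with $1/\lambda$ locally bounded, such that $\int_0^T|F(\lambda y,0)|\,d\mu<\infty$ a.s. for each $y$. Let $Q\in L^2$ and $A=\int|g|\,d\mu$.*

*If $\|A_T\|_{2,1}<\infty$, or if $\theta<1$ and $A_T\in L^2$, then (3.1) has a solution with $Y\in\mathcal D^2$.*

The proof needs three lemmas. Put $H=F-g$. This driver is $\theta$-dissipative with rate $0$, and $H(0,0)=0$.

**Lemma 5.1.** *Let $\varepsilon>0$ and $N\in\mathcal M$. The map $y\mapsto y-(h+\varepsilon)H(y,N)$ is a.e. a bijection of $\mathbb R^K$, with a predictable continuous inverse $J^\varepsilon(\cdot,N)$. The driver $H^\varepsilon(x,N):=H(J^\varepsilon(x,N),N)$ satisfies $H^\varepsilon(0,0)=0$ and*
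$$|\delta H^\varepsilon|^2\le\varepsilon^{-2}|\delta x|^2+\varepsilon^{-1}\|\delta N\|_\mu^2.\tag{5.1}$$
*Furthermore, $F(\cdot,N)=F(\cdot,N')$ a.e. on the set $\{\|N-N'\|_\mu=0\}$.*

*Proof.* Call the map $\Phi$. By (3.2) with $N'=N$,
$$|\delta\Phi|^2=|\delta y|^2-(h+\varepsilon)\big(2\delta y\cdot\delta H-(h+\varepsilon)|\delta H|^2\big)\ge|\delta y|^2.$$
So $\Phi$ is injective and has closed range. The range is open by invariance of domain. Hence $\Phi$ is onto, and its inverse is $1$-Lipschitz. For a compact set $C$ with a countable dense subset $C_0$,
$$\{J^\varepsilon(x,N)\in C\}=\Big\{\inf_{y\in C_0}|\Phi(y)-x|=0\Big\}.$$
This gives predictability. As $H(0,0)=0$, we have $J^\varepsilon(0,0)=0$ and $H^\varepsilon(0,0)=0$.

Substituting $\delta y=\delta x+(h+\varepsilon)\delta H^\varepsilon$ in (3.2) gives
$$2\delta x\cdot\delta H^\varepsilon+(h+2\varepsilon)|\delta H^\varepsilon|^2\le\|\delta N\|_\mu^2,$$
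and (5.1) follows by Young's inequality. Where $\|\delta N\|_\mu=0$, (5.1) shows that $J^\varepsilon=x+(h+\varepsilon)H^\varepsilon$ is the same for $N$ and $N'$. So are $\Phi$ and, consequently, $F$. ∎

The next lemma adapts the classical proof that monotone maps are locally bounded. With $e_1,\dots,e_K$ the standard basis, put $\psi(r)=\max_{j,\pm}|H(\pm re_j,0)|$.

**Lemma 5.2.** *For each $\varepsilon>0$ and $N\in\mathcal M$ we have, a.e., for all $r>0$ and $|x|\le r/(2\sqrt K)$,*
$$|H^\varepsilon(x,N)|\le\sqrt K\big(r^{-1}\|N\|_\mu^2+3\psi(r)\big).$$

*Proof.* Let $k=H^\varepsilon(x,N)$. Choose $e=\pm re_j$ with $-e\cdot k\ge r|k|/\sqrt K$, and let $q=H(e,0)$. If $|k|\le|q|$, the bound is clear.

Otherwise, apply (3.2) to $(x+(h+\varepsilon)k,N)$ and $(e,0)$. Using $2k\cdot(k-q)=|k|^2-|q|^2+|k-q|^2$, we obtain
$$2(x-e)\cdot(k-q)+(h+\varepsilon)(|k|^2-|q|^2)+\varepsilon|k-q|^2\le\|N\|_\mu^2.$$
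Hence $2(x-e)\cdot(k-q)\le\|N\|_\mu^2$. It remains to note that $2(x-e)\cdot k\ge r|k|/\sqrt K$ and $2(x-e)\cdot q\le3r|q|$. ∎

If a Lipschitz driver is evaluated at $X$ rather than at $Y_-$, the jumps are explicit and no smallness condition is needed.

**Lemma 5.3.** *Let $\mu_T\le1$ and $Q\in L^2$. Let $G$ be a driver with $G(0,0)$ bounded and $|\delta G|^2\le L(|\delta x|^2+\|\delta N\|_\mu^2)$ for a constant $L$. Then there is a triple $(Y,f,N)\in S^2\times L^2(\mathfrak m)\times\mathcal H^2$ with $Y_T=Q$ and $f=G(X,N)$.*

*Proof.* For $f\in L^2(\mathfrak m)$, the formula $Y_t=E[Q+\int_t^Tf\,d\mu\mid\mathcal F_t]$ defines a triple in the stated space. Put $\Psi(f)=G(X,N)\in L^2(\mathfrak m)$. We show that $\Psi$ is a contraction.

For $\beta\ge1$, let $\Gamma=\mathfrak E(\beta\mu)$. Then $1\le\Gamma\le e^\beta$ and $\Gamma=(1+\beta h)\Gamma_-\le2\beta\Gamma_-$. Let $(Y,f,N)$ now be the difference of two such triples, so that $Y_T=0$. Apply (4.1) and the product rule to $\Gamma|Y|^2$, and substitute $Y_-=X+hf$. This gives
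$$E\int_0^T\Big(\Gamma\|N\|_\mu^2+\Gamma_-\big(\beta|X|^2-2X\cdot f-h|f|^2\big)\Big)d\mu\le0.$$
Now $2X\cdot f\le\frac\beta2|X|^2+\frac2\beta|f|^2$. Also $\frac\beta2\Gamma_-\ge\frac14\Gamma$ and $(h+\frac2\beta)\Gamma_-\le\frac2\beta\Gamma$. Therefore
$$E\int_0^T\Gamma\big(|X|^2+\|N\|_\mu^2\big)d\mu\le\frac8\beta E\int_0^T\Gamma|f|^2d\mu.$$
For $\beta>8L$, $\Psi$ is a contraction in an equivalent norm on $L^2(\mathfrak m)$. ∎

*Proof of Theorem 5.1.*

**Step 1: Approximate solutions.** Let $g^n=gI_{\{|g|\le n\}}$. By (5.1), Lemma 5.3 applies to
$$G^n(x,N)=g^n+H^{1/n}(x+hg^n,N).$$
We obtain triples $(Y^n,g^n+k^n,N^n)$ with $Y^n_T=Q$. With $x^n:=X^n+hg^n=Y^n_--hk^n$, they satisfy
$$k^n=H^{1/n}(x^n,N^n)=H(U^n,N^n),\qquad U^n:=Y_-^n+k^n/n.$$
Applying (3.2) to $(U^n,N^n)$ and $(0,0)$ shows that each triple is $\theta$-controlled by $A$. By Lemma 4.2 or Lemma 4.3, there is a uniformly integrable martingale $S$ with
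$$|Y^n|^2\le S\quad\text{for all }n.$$
Taking left limits and predictable projections gives $|Y_-^n|^2\le S_-$ and $|X^n|^2\le S_-$.

**Step 2: Local compactness.** Choose a localising sequence $\tau_m$ such that $S_-$, $g$ and $1/\lambda$ are bounded on each $]0,\tau_m]$, and
$$E\int_0^{\tau_m}\psi(\rho\lambda)\,d\mu<\infty\quad\text{for every }\rho\in\mathbb N.$$
To meet the last requirement, localise the $\rho$th integral by times $\sigma_m^\rho$ with $\mathbb P(\sigma^\rho_m<T)\le2^{-\rho-m}$, and take the infimum over $\rho$.

Fix $\tau=\tau_m$, and consider $n$ so large that $g^n=g$ on $]0,\tau]$. Below, $C$ may depend on $m$, but not on $n$ or $\rho$. On $]0,\tau]$ we have $|Y^n_-|+|x^n|\le C$. So, for all large $\rho$, Lemma 5.2 with $r=\rho\lambda$ gives
$$|k^n|\le C\rho^{-1}\|N^n\|_\mu^2+C\psi(\rho\lambda)\quad\text{on }]0,\tau].\tag{5.2}$$
Lemma 4.1 gives $E\langle N^n\rangle_\tau\le C+CE\int_0^\tau|k^n|\,d\mu$. Inserting (5.2) for one large $\rho$, we find $\sup_nE\langle N^n\rangle_\tau<\infty$.

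Returning to (5.2), for every predictable $B\subseteq\,]0,\tau]$ and every large $\rho$,
$$\int_B|k^n|\,d\mathfrak m\le C\rho^{-1}+C\int_B\psi(\rho\lambda)\,d\mathfrak m.$$
Thus $(k^n)$ is uniformly integrable on $]0,\tau]$ for the finite measure $\mathfrak m$.

**Step 3: Weak limits.** By the Dunford–Pettis theorem and a diagonal argument, we may pass to a subsequence along which, for every $m$,

- $Y_0^n\to Y_0$ weakly in $L^2(\mathcal F_0)$;
- $k^nI_{]0,\tau_m]}\to kI_{]0,\tau_m]}$ weakly in $L^1(\mathfrak m)$;
- $(N^n)^{\tau_m}\to N^{\tau_m}$ weakly in $\mathcal H^2$.

The limits are consistent in $m$, because stopping is a bounded linear operation. As $\mathbb P(\tau_m=T)\to1$, they define a triple $(Y,g+k,N)$.

Bounded linear maps preserve weak convergence. Hence $Y^n_{t\wedge\tau_m}\to Y_{t\wedge\tau_m}$ weakly in $L^1(\mathbb P)$, and $Y_-^n\to Y_-$ weakly in $L^1(\mathfrak m)$ on $]0,\tau_m]$. Since closed convex sets are weakly closed, $|Y|^2\le S$. Also $Y_T=Q$.

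**Step 4: Identification of the driver.** It remains to prove that $k=H(Y_-,N)$. Define
$$U=J^1\big(Y_--(h+1)k,N\big),\qquad\ell=H(U,N),\qquad D=k-\ell.$$
Then $Y_--U=(h+1)D$, so it suffices to prove $D=0$.

Fix $\tau=\tau_m$ and take $n$ large. Put $\xi^n=Y^n_--Y_-$, $\eta^n=k^n-k$ and
$$\Lambda^n=\|N^n-N\|_\mu^2+h|\eta^n|^2-2\xi^n\cdot\eta^n.$$
On $]0,\tau]$, $\xi^n$ is uniformly bounded and $\eta^n$ is integrable. Lemma 4.1, applied to $Y^n-Y$, gives
$$E\int_0^\tau\Lambda^nd\mu\le E|Y_\tau^n-Y_\tau|^2\le4E\big[S_TI_{\{\tau<T\}}\big].\tag{5.3}$$
On the other hand, apply (3.2) to $(U^n,N^n)$ and $(U,N)$. Here
$$U^n-U=\xi^n+(h+1)D+k^n/n,\qquad k^n-\ell=\eta^n+D.$$
After expansion, the terms $\xi^n\cdot\eta^n$ and $h|\eta^n|^2$ cancel, leaving
$$\Lambda^n\ge(h+2)|D|^2+2D\cdot(\xi^n+\eta^n)+\frac2nk^n\cdot(k^n-\ell)\ge2|D|^2+2D\cdot(\xi^n+\eta^n)-\frac{|\ell|^2}{2n}.$$

Use this bound on $B_j=\,]0,\tau]\cap\{|k|+|\ell|\le j\}$, where $D$ and $\ell$ are bounded. On the rest of $]0,\tau]$, use $\Lambda^n\ge-C|\eta^n|$. As $\xi^n$ and $\eta^n$ tend weakly to zero,
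$$\liminf_nE\int_0^\tau\Lambda^nd\mu\ge2\int_{B_j}|D|^2d\mathfrak m-C\sup_n\int_{]0,\tau]\setminus B_j}|\eta^n|\,d\mathfrak m.$$
The last term vanishes as $j\to\infty$, by uniform integrability. With (5.3), this gives
$$E\int_0^{\tau_m}|D|^2d\mu\le2E\big[S_TI_{\{\tau_m<T\}}\big].$$
Letting $m\to\infty$ yields $D=0$ a.e. ∎

## 6. Existence of BSDE solutions: The general case

We now remove the normalisations.

**Lemma 6.1.** *Let $F$ be pathwise integrable and $\theta$-dissipative, with weight $\gamma$. There are an integrator $\tilde\mu$ and a driver $\tilde F$ satisfying the assumptions on $\mu$ and $F$ in Theorem 5.1, with $\lambda=\gamma_-$, such that*
$$(Y,N)\mapsto\Big(\gamma Y,\int\gamma\,dN\Big)$$
*is a bijection from the solutions for $(\mu,F,Q)$ to those for $(\tilde\mu,\tilde F,\gamma_TQ)$. Moreover, $|\tilde F(0,0)|\,d\tilde\mu=\gamma|F(0,0)|\,d\mu$.*

*Proof.* Let $\kappa=\alpha/(1+\sqrt{1-\alpha h})$. Then $|\kappa|\le|\alpha|$, and
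$$d\gamma=\gamma\kappa\,d\mu,\qquad\gamma_-=(1-\kappa h)\gamma,\qquad\alpha=2\kappa-\kappa^2h.$$
For $\hat y=\gamma_-y$ and $\hat N=\int\gamma\,dN$, define $\hat F(\hat y,\hat N)=\gamma(F(y,N)-\kappa y)$. Since $d(\gamma Y)=\gamma\,dY+\gamma\kappa Y_-\,d\mu$, solutions for $F$ correspond to solutions for $\hat F$. Expanding,
$$2\delta\hat y\cdot\delta\hat F-h|\delta\hat F|^2=\gamma^2\big(2\delta y\cdot\delta F-h|\delta F|^2-\alpha|\delta y|^2\big)\le\theta\gamma^2\|\delta N\|_\mu^2=\theta\|\delta\hat N\|_\mu^2.$$
So $\hat F$ has rate zero. Also $\hat F(\gamma_-y,0)=\gamma(F(y,0)-\kappa y)$ is a.s. $\mu$-integrable.

Next let
$$\nu=\int(1+|\hat F(0,0)|)\,d\mu,\qquad\varrho=\frac{1+|\hat F(0,0)|}{(1+\nu)^2},$$
and put $d\tilde\mu=\varrho\,d\mu$ and $\tilde F=\hat F/\varrho$. The equation is unchanged, and both sides of (3.2) are divided by $\varrho$. Finally, $\tilde\mu_T=\int_0^T(1+\nu)^{-2}d\nu\le1$, and $|\tilde F(0,0)|\le(1+\nu)^2$ is locally bounded. ∎

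**Theorem 6.1.** *Let $\mu$ be any predictable nondecreasing process as in Section 2. Let $F$ be pathwise integrable and $\theta$-dissipative, with weight $\gamma$. Suppose that $\gamma_TQ\in L^2$, and put $A=\int\gamma|F(0,0)|\,d\mu$.*

*(i) If $\|A_T\|_{2,1}<\infty$, then (3.1) has exactly one solution with $\gamma Y\in\mathcal D^2$, and*
$$\|\gamma Y\|_{\mathcal D^2}\le\|\gamma_TQ\|_2+\|A_T\|_{2,1}.\tag{6.1}$$

*(ii) If $\theta<1$ and $A_T\in L^2$, then (3.1) has exactly one solution with $\gamma Y\in\mathcal D^2$, and*
$$E\Big[\sup_t|\gamma_tY_t|^2+\int_0^T\gamma^2d\langle N\rangle\Big]\le C_\theta E\big[|\gamma_TQ|^2+A_T^2\big].\tag{6.2}$$

*(iii) In either case, let $(\bar Y,\bar N)$ solve a BSDE with any data $(\bar F,\bar Q)$, with $\gamma\bar Y\in\mathcal D^2$. Then (6.1), and (6.2) if $\theta<1$, hold for $Y-\bar Y$, $N-\bar N$ and $Q-\bar Q$, with $A$ replaced by*
$$\int\gamma\,|F(\bar Y_-,\bar N)-\bar F(\bar Y_-,\bar N)|\,d\mu.$$
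*If $\bar F=F$, then $\gamma^2|Y-\bar Y|^2$ is a submartingale.*

*Proof.* Apply the change of variables of Lemma 6.1, using the same $\gamma$, $\kappa$ and $\varrho$ for $\bar F$. We may then assume the setting of Theorem 5.1, with $\gamma=1$, and that theorem gives existence.

For (iii), split the difference of the drivers into
$$k=F(Y_-,N)-F(\bar Y_-,\bar N),\qquad g=(F-\bar F)(\bar Y_-,\bar N).$$
By (3.2), the difference of the solutions is $\theta$-controlled by $\int|g|\,d\mu$. The estimates are trivial if their right-hand sides are infinite, and otherwise Lemmas 4.2 and 4.3 apply. Taking $(\bar Y,\bar N,\bar F,\bar Q)=0$ gives (6.1) and (6.2).

Taking $(\bar F,\bar Q)=(F,Q)$ gives $Y=\bar Y$. Then $N-\bar N$ is a predictable local martingale of finite variation, so it vanishes. ∎

Combining this with Lemma 3.1 gives the following.

**Corollary 6.1.** *Let $F$ be pathwise integrable and satisfy (3.4), where $a,b$ are predictable and*
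$$\int_0^T(|a|+b^2)\,d\mu<\infty\ \text{ a.s.},\qquad a\Delta\mu<1.$$
*Then Theorem 6.1 holds for every $\theta\in\,]0,1]$, with the weight (3.5).*

**Remark 6.1.** Under the hypotheses of [5, Theorem 6.1], take $a=\sqrt{c_t}$, $b=\sqrt c$ and $\theta=\frac12$. The weight is then deterministic, bounded and bounded away from zero, so part (ii) recovers that theorem. In the setting of [1], the bound $a<1/\sqrt2$ for unit jumps becomes $a<1$. In contrast with [14, 17], nothing is required of $b^2\Delta\mu$, and $a\Delta\mu$ need not stay uniformly below one.

**Remark 6.2.** A random horizon is obtained by stopping $\mu$. A signed predictable integrator of finite variation is covered by passing to its total variation and moving the sign into $F$.

## 7. Other exponents

The critical weight is available for all $p>2$. It is also available for $p<2$ when martingales are continuous. Example 8.3 shows that the second statement needs some such restriction.

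**Theorem 7.1.** *Let $F$, $\gamma$ and $A$ be as in Theorem 6.1.*

*(i) Let $2<p<\infty$ and $\gamma_TQ,A_T\in L^p$. Then the solution in Theorem 6.1(i) satisfies*
$$\|(\gamma Y)^*\|_p\le C_p\big(\|\gamma_TQ\|_p+\|A_T\|_p\big).$$

*(ii) Let $1<p<2$ and $\theta=p-1$. Suppose that $\mathcal F_0$ is trivial and all martingales are continuous. If $\gamma_TQ\in L^p$ and $\|A_T\|_{p,1}<\infty$, then (3.1) has exactly one solution with $\gamma Y\in\mathcal D^p$, and*
$$\|\gamma Y\|_{\mathcal D^p}\le\|\gamma_TQ\|_p+\|A_T\|_{p,1}.$$

*Proof.* By Lemma 6.1, we work in the setting of Theorem 5.1.

(i) Fix $q\in\,]2,p[$, put $\zeta=|Q|+A_T$, and let $B\in\mathcal F_t$. Integrating the bound $\mathbb P(I_B\zeta>x)\le\min(\mathbb P(B),x^{-q}\|I_B\zeta\|_q^q)$ gives
$$\|I_B\zeta\|_{2,1}\le C_q\mathbb P(B)^{1/2-1/q}\|I_B\zeta\|_q.$$
So (4.3), applied on $[t,T]$ to $I_BY$, yields $E[|Y_t|\mid B]\le2C_qE[\zeta^q\mid B]^{1/q}$ whenever $\mathbb P(B)>0$. Since $B$ is arbitrary,
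$$|Y_t|\le2C_qE[\zeta^q\mid\mathcal F_t]^{1/q}.$$
Doob's inequality in $L^{p/q}$ completes the proof.

(ii) Uniqueness and the bound follow from Lemma 4.2, as before. For existence, let $(Y^n,N^n)$ be the solution given by Theorem 5.1 for the terminal value $Q^n=QI_{\{|Q|\le n\}}$ and the driver $H+g^n$. By (4.4), $|Y^n|^p\le S$ for a uniformly integrable martingale $S$, which is continuous. By (4.3) and dominated convergence,
$$\|Y^n-Y^{n'}\|_{\mathcal D^p}\le\|Q^n-Q^{n'}\|_p+\Big\|\int_0^T|g^n-g^{n'}|\,d\mu\Big\|_{p,1}\to0\quad\text{as }n,n'\to\infty.$$

Take a localising sequence along which $S$ and $g$ are bounded, and let $\tau$ be one of its terms. The variables $Y^n_\tau$ are uniformly bounded, so they converge in $L^2$ to some $\zeta$. By the last assertion of Lemma 5.1, for large $n$ the pair $(Y^n,N^n)$ stopped at $\tau$ solves the BSDE with data $(\mu^\tau,F,Y^n_\tau)$.

Theorem 5.1 gives a solution for $(\mu^\tau,F,\zeta)$. Since $\theta<1$, Lemma 4.3 shows that the stopped pairs converge to it in $S^2\times\mathcal H^2$. These limits are consistent as $\tau$ varies, so they define a pair $(Y,N)$ with $|Y|^p\le S$ and $Y_T=Q$. By Lemma 5.1 again, this pair solves (3.1). ∎

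**Remark 7.1.** In a Brownian filtration with $\mu_t=t$, taking $\theta=\min(1,p-1)$ in (3.5) gives the weight (1.1) with $c=1$. Theorems 6.1 and 7.1 therefore solve the equations of [18] at the endpoint, for all $p>1$, with the Lorentz condition on $A_T$ when $p\le2$.

## 8. Sharpness of the conditions

We first show that, among drivers Lipschitz in the state, dissipativity characterises the contraction property.

**Theorem 8.1.** *Let $F$ be a driver. Suppose that, for each $N\in\mathcal M$, $F(\cdot,N)$ has a predictable Lipschitz coefficient $L$ with $\int_0^T(L+|F(0,N)|)\,d\mu<\infty$ a.s. Let $\alpha$ be a rate with weight $\gamma$. The following are equivalent.*

*(i) $F$ is $1$-dissipative with rate $\alpha$.*

*(ii) Whenever $\sigma\le\tau$ are stopping times, and $(Y,N)$ and $(Y',N')$ satisfy the dynamics of (3.1) on $[\sigma,\tau]$ with $\sup_{[\sigma,\tau]}\gamma(|Y|+|Y'|)\in L^2$, we have*
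$$\|\gamma_\sigma(Y_\sigma-Y'_\sigma)\|_2\le\|\gamma_\tau(Y_\tau-Y'_\tau)\|_2.$$

*Proof.* We have $d(\gamma^2)=\gamma^2\alpha\,d\mu$. So, by (4.1), the predictable finite variation part of $\gamma^2|\delta Y|^2$ has differential
$$\gamma^2\Big(\big(\alpha|\delta Y_-|^2+h|\delta F|^2-2\delta Y_-\cdot\delta F\big)d\mu+d\langle\delta N\rangle\Big).\tag{8.1}$$
Under (i), this is nonnegative, and (ii) follows.

Assume (ii), and fix $N,N'\in\mathcal M$. For $s<T$ and $y\in\mathbb R^K$, pathwise Picard iteration solves the forward equation
$$Y_t^{s,y}=y-\int_s^tF(Y_-^{s,y},N)\,d\mu+N_t-N_s,\qquad t\ge s.$$
Set $Y^{s,y}=y$ before $s$, and define $Y'^{\,s,y'}$ similarly from $N'$. Both processes are locally in $S^2$. By (ii), $\gamma^2|Y^{s,y}-Y'^{\,s,y'}|^2$ is a local submartingale on $[s,T]$. Thus (8.1) is nonnegative there, and so is its density with respect to $\mu$.

In other words, (3.2) holds with $\theta=1$ at $(Y_-^{s,y},N)$ and $(Y_-'^{\,s,y'},N')$, a.e. on $]s,T]$. One null set serves for all rational $s,y,y'$. Grönwall's inequality gives
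$$|Y^{s,y}_{t-}-y|\le\Big(\int_{]s,t[}|F(y,N)|\,d\mu+\sup_{s\le u<t}|N_u-N_s|\Big)\exp\int_0^TL\,d\mu,$$
which tends to zero as $s\uparrow t$. The same holds for $Y'$. Continuity in the state now gives (3.2). ∎

The next example shows that the quantitative features of Theorem 6.1 are optimal, already for a scalar linear driver with constant coefficients.

**Example 8.1.** Let $T=1$, let $\sigma$ be uniform on $]0,1[$, and let the filtration be generated by $I_{\{\sigma\le t\}}$. Put
$$\mu_t=-\log(1-t\wedge\sigma),\qquad M_t=I_{\{\sigma\le t\}}-\mu_t.$$
Then $\mu_1$ is a standard exponential variable and $\langle M\rangle=\mu$. Every $N\in\mathcal M$ has the form $\int Z\,dM$ (see [3]), and $\|N\|_\mu=|Z|$.

For a nondecreasing, locally absolutely continuous function $G$ with $G(0)=0$, take
$$F=-Z+e^{-\mu/2}G'(\mu),\qquad Q=0.$$
Here $a=0$ and $b=1$. With $\theta=1$, we have $\gamma=e^{\mu/2}$ and $A_1=G(\mu_1)$. The dynamics reduce to $dY=-e^{-\mu/2}G'(\mu)\,d\mu+Z\,dI_{\{\sigma\le t\}}$. Hence the solutions are exactly
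$$Y_t=y(\mu_t)I_{\{t<\sigma\}},\qquad y(x)=Y_0-\int_0^xe^{-r/2}G'(r)\,dr,\qquad Y_0\in\mathbb R.$$
Direct calculation gives, for $t<1$,
$$\|\gamma_tY_t\|_2=|y(-\log(1-t))|,\qquad\|A_1\|_{2,1}=\int_0^\infty e^{-r/2}G'(r)\,dr.$$

*(a) The bound is attained.* If $\gamma Y\in\mathcal D^2$, then $\|\gamma_tY_t\|_2\to0$ as $t\uparrow1$. So $Y_0=\|A_1\|_{2,1}$, and (6.1) is an equality.

*(b) The Lorentz condition is optimal.* If $\|A_1\|_{2,1}=\infty$, no solution has $\sup_t\|\gamma_tY_t\|_2<\infty$. This happens for $G(x)=e^{x/2}/(2+x)-\frac12$, although then $A_1\in L^2$.

More generally, let $\zeta\ge0$ be any random variable with $\|\zeta\|_{2,1}=\infty$. Write its law as that of $G_0(\mu_1)$, with $G_0$ nondecreasing and zero on $]-\infty,0[$. Take $G(x)=\int_{x-1}^xG_0$. Then $G_0(x-1)\le G(x)\le G_0(x)$, so $A_1$ is stochastically smaller than $\zeta$ and $\|A_1\|_{2,1}=\infty$.

*(c) Estimate (6.2) fails for $\theta=1$.* Choose $G$ so that $y(x)=(1+x)^{-1/2}$. Then $\|A_1\|_{2,1}=1$, but
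$$E\sup_t|\gamma_tY_t|^2\ge E\big[e^{\mu_1}y(\mu_1)^2\big]=\int_0^\infty y(x)^2dx=\infty.$$
A Brownian example of this phenomenon is given in [18, Section 2.2].

*(d) The uniqueness class and the weight are optimal.* For $G=0$, the process $Y_t=I_{\{t<\sigma\}}$ is a nonzero solution with zero data. As $\gamma^2Y^2$ is a nonnegative local martingale, $\sup_\tau\|\gamma_\tau Y_\tau\|_2=1$. So uniform integrability cannot be weakened to boundedness.

If $\varphi$ is continuous and $\varphi(x)=o(e^{x/2})$, then $\varphi(\mu)^2Y^2\le C_\delta+\delta\gamma^2Y^2$ for every $\delta>0$. Hence $\varphi(\mu)Y\in\mathcal D^2$, and uniqueness fails for every such weight.

For scalar Brownian equations and $p>2$, Zhang, Zhu and Fan [19] replace $\min(1,p-1)$ in (1.1) by $p-1$. They ask whether their results extend to systems. The following example shows that they do not, and that the exponent in Theorem 7.1(i) cannot be lowered for any $p$.

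**Example 8.2.** Let $W$ be a scalar Brownian motion generating the filtration on $[0,2]$. Take $\mu_t=t$, and identify $\mathbb R^2$ with $\mathbb C$. For $0\le\kappa<\frac12$, put
$$b_t=W_1^2I_{\{t>1\}},\qquad F=-ibZ,\qquad Q=\exp\Big(i\int_0^2b\,dW-\kappa\int_0^2b^2dt\Big).$$
Then $a=0$, $F(0,0)=0$ and $e^{\kappa\int_0^2b^2dt}|Q|=1$.

Suppose that a solution has $Y^*\in L^1$. Let $\Xi=\exp(-i\int b\,dW+\frac12\int b^2dt)$, so that $d\Xi=-ib\,\Xi\,dW$. Then $\Xi Y$ is a local martingale, and $\Xi$ is bounded on each event $\{|W_1|\le n\}$. Hence
$$Y_1=E[\Xi_2Q\mid\mathcal F_1]=e^{(1/2-\kappa)W_1^4}.$$
This is not integrable, a contradiction. The weights in [19] have $\kappa=c/(2(p-1))$, which is below $\frac12$ when $1<c<p-1$.

**Example 8.3.** Let $\mathcal F_t$ be trivial for $t<T$, and let $\mu$ consist of a unit jump at $T$. Take $K=1$ and $F=ay+E[\vartheta\Delta N_T]$, where $E\vartheta=0$ and $\|\vartheta\|_2=b$. For $Q\in L^2$, the BSDE reads
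$$(1-a)Y_0=E[(1+\vartheta)Q].$$
For $a=1$, both existence and uniqueness fail (compare [6, Section 4.3]). For $a<1$, $\theta=1$ and $Q=1+\vartheta$, we have $Y_0=\|\gamma_TQ\|_2$, so the jump factors in (3.5) are exact. If $\vartheta$ has no moment of order above two, then no estimate $|Y_0|\le C\|Q\|_p$ holds for any $p<2$.

**Remark 8.1.** Pathwise integrability cannot be omitted. In the trivial filtration on $[0,1]$ with $\mu_t=t$, the driver $F=-y/(1-t)$ has rate zero. Its dynamics force $Y_t=Y_0/(1-t)$, so there is no solution for $Q=1$.

## 9. Conclusions

A continuous, pathwise integrable driver satisfying (3.2) gives a well-posed BSDE in any filtration and for any predictable integrator. For stochastic Lipschitz coefficients, the condition $a\Delta\mu<1$ of [5] therefore suffices with no other restriction on the jumps. The weight, the constants, the uniqueness class and the Lorentz condition in Theorem 6.1(i) cannot be improved in general.

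Some questions lie outside these results. We have proved necessity of (3.2) only for drivers Lipschitz in the state. Our drivers are predictable and depend on $Y_{t-}$, as in [1, 5]. We have not treated dependence on $Y_t$ at the jumps of $\mu$, which is allowed in [14, 17], nor the reflected equations of [17].
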